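\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\Dist}{\text{-}\mathbf{Dist}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Luk}{\text{\L}_3}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\oto}{\rightsquigarrow}
\newcommand{\lda}{\swarrow}
\newcommand{\rda}{\searrow}
\newcommand{\cp}{\mathbin{;}}
\newcommand{\ol}{\overline}
\renewcommand{\phi}{\varphi}

\title{Finite crisp contexts determine the laws of quantaloid-valued contexts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Transfer theorems are proved for the calculus of composition, implication and complement that underlies formal concept analysis and rough set theory. An inequality of this calculus holds in every Girard quantaloid as soon as it holds for two-valued distributors between finite posets, and a false inequality of length $n$ is refuted on posets with $n^{O(n)}$ elements. In logical terms, cyclic multiplicative linear logic is complete for binary relations on finite sets. It follows that the laws of $\CQ$-valued contexts are the same for all non-trivial Girard quantaloids $\CQ$, and that recognizing them is NP-complete. If infinite posets are admitted, the transfer extends to rules with balanced hypotheses. For arbitrary hypotheses two truth values are too few, but three suffice: a small Girard quantaloid in which no identity lies below its dualizing arrow embeds into the quantaloid of three-valued distributors.
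\end{abstract}

\section{Introduction}

The purpose of this paper is to determine which laws of formal concept analysis (FCA) \cite{GW} and rough set theory (RST) survive when the two classical truth values are replaced by a quantaloid $\CQ$. Lai and Shen \cite{LS} carried the representation theorems of both theories over to $\CQ$-categories, and showed that the classical reduction of RST to FCA by complements remains valid over Girard quantaloids. As is usual in this subject, each such result needs a new calculation, even if the case $\CQ=\two$ is known. We prove that for a large class of statements the case $\CQ=\two$ implies all the others. We begin with ordinary relations.

For relations $\phi\subseteq A\times B$ and $\psi\subseteq B\times C$ put
$$x\,(\phi\cp\psi)\,z\iff\exists y:\ x\phi y\text{ and }y\psi z,\qquad y\,(\neg\phi)\,x\iff\text{not }x\phi y.$$
If subsets are regarded as relations with a one-point set, these two operations generate the derivation operators of FCA and the approximation operators of RST. For example, the identity $\mathsf K\phi=\mathsf M(\neg\phi)$ between the concept lattices of the two theories amounts to an equation between two expressions in $\cp$ and $\neg$. Our main result describes all the valid inequalities between such expressions.

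\begin{thm}\label{intro}
Let $s$ and $t$ be built from variables by $\cp$ and $\neg$. Then $s\subseteq t$ holds for all binary relations on all finite sets if, and only if, $s\vdash t$ is provable in cyclic multiplicative linear logic.
\end{thm}

The first condition is a statement of classical logic, in which quantifiers may alternate any number of times. The theorem says that neither contraction, nor weakening, nor the finiteness of the domain is of any help in proving it.

The Girard quantales are the algebraic models of cyclic linear logic \cite{Yetter}, so Theorem \ref{intro} is a transfer principle. We establish it with several sorts and with identities, and then study what happens in the presence of hypotheses.
\begin{itemize}
\item \textbf{Theorem \ref{main}}: An inequality built from composition, identities, implications and complements holds in every Girard quantaloid if, and only if, it holds for distributors between finite posets. If it contains no complement, it then holds in every quantaloid (Corollary \ref{lambek}).
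\item \textbf{Theorem \ref{balanced}}: A rule with \emph{balanced} hypotheses holds in every Girard quantaloid if, and only if, it holds for distributors between arbitrary posets. Hypotheses expressing adjointness, density or Kan extensions are balanced.
\item \textbf{Theorem \ref{three}}: A small Girard quantaloid with $1_q\not\leq d_q$ for all $q$ embeds into the quantaloid of distributors valued in the three-element \L ukasiewicz chain.
\end{itemize}
The restrictions are needed. The transfer fails if joins, meets, top elements or transposition on sets are added, or if unbalanced hypotheses are admitted. Finite posets are insufficient once there are hypotheses (Examples \ref{sharp} and \ref{nofinite}).

The relational model of non-commutative linear logic was studied by Lambek \cite{Lambek}. Van Benthem \cite{vB} raised the question of relational completeness for the Lambek calculus, which has no complement, and suggested extending it to fragments of linear logic. The closest earlier result is the theorem of Andr\'eka and Mikul\'as \cite{AM} that the Lambek calculus is strongly complete for relations on infinite sets. Kuznetsov \cite{Kuz} treats meets and constants. We have not found a completeness theorem in the literature that includes the complement, even with infinite models allowed. Finite relational completeness of the Lambek calculus is asserted in \cite{Rog}, as a consequence of a finite representation property. For the set-theoretic implications considered here that property fails (Example \ref{nofinite}), and we make no use of \cite{Rog}.

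For comparison, the full calculus of relations is undecidable \cite{TG} and not finitely axiomatizable \cite{Monk}. Decidable fragments with bounded alternation of quantifiers are discussed in \cite{Nak}, and two-valued distributors with their lattice operations are studied in \cite{JS}.

Our models are built step by step from labelled graphs, as in \cite{AM,HH}. Complements create a difficulty: one must choose between two edges, and a contradiction may use the chosen edge several times, which linear logic cannot account for. We control this with the familiar counting invariant of multiplicative linear logic (see \cite{Pentus}), used as a length function on the graph. The same function confines all genuine choices to a finite subgraph. Outside that subgraph truth is decided by arithmetic, and this is what makes the model finite.

Sections \ref{prelim} and \ref{laws} fix the language, and Section \ref{finite} proves the main theorem. Hypotheses are treated in Section \ref{hyp}, and concept lattices in Section \ref{concept}.

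\section{Girard quantaloids and distributors}\label{prelim}

We follow the notation of \cite{LS}; see also \cite{Stubbe}. A \emph{quantaloid} is a category whose hom-sets are complete lattices and whose composition preserves joins in each variable. We write $u\cp v$ for $v\circ u$. The \emph{implications} are determined by
$$u\cp v\leq w\iff v\leq w\lda u\iff u\leq v\rda w.$$
A \emph{Girard quantaloid} \cite{Ros} carries arrows $d_q:q\to q$ such that, for every $u:p\to q$, the arrows $d_p\lda u$ and $u\rda d_q$ coincide and their common value $\neg u$ satisfies $\neg\neg u=u$. Thus $d_q=\neg1_q$, and for $u:p\to q$ and $v:q\to p$,
\begin{equation}\label{cyc}
u\cp v\leq d_p\iff v\leq\neg u\iff v\cp u\leq d_q.
\end{equation}
Put $u\dagger v=\neg(\neg v\cp\neg u)$. From \eqref{cyc} one obtains
\begin{equation}\label{res}
w\lda u=\neg u\dagger w,\qquad v\rda w=w\dagger\neg v.
\end{equation}
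For relations, $x\,(\phi\dagger\psi)\,z$ means that every $y$ satisfies $x\phi y$ or $y\psi z$.

Let $\CQ$ be small. A \emph{$\CQ$-category} $\mathbb A$ is a set of objects $x$, each with a type $|x|$ in $\CQ$, together with arrows $\mathbb A(x,y):|x|\to|y|$ such that $1\leq\mathbb A(x,x)$ and $\mathbb A(x,y)\cp\mathbb A(y,z)\leq\mathbb A(x,z)$. A \emph{distributor}, or \emph{context}, $\phi:\mathbb A\oto\mathbb B$ is a matrix of arrows $\phi(x,y):|x|\to|y|$ with $\mathbb A(x',x)\cp\phi(x,y)\cp\mathbb B(y,y')\leq\phi(x',y')$. Distributors form a quantaloid $\CQ\Dist$ under matrix multiplication, and the identity on $\mathbb A$ is its matrix of hom-arrows. If $\CQ$ is Girard then so is $\CQ\Dist$, with $(\neg\phi)(y,x)=\neg(\phi(x,y))$ \cite{Ros}.

The $\two$-categories are the preordered sets, and each is isomorphic in $\two\Dist$ to a poset. Contexts in $\two\Dist$ are called \emph{crisp}. We write $\Luk$ for the Girard quantale $\{0,\frac12,1\}$ with $a\cp b=\max(0,a+b-1)$ and $\neg a=1-a$.

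By an \emph{embedding} we mean a functor that is injective on objects, preserves and reflects the order of parallel arrows, and preserves implications. Between Girard quantaloids it must also preserve complements, unless we say otherwise. It need not preserve joins. We call $\CQ$ \emph{non-trivial} if $\bot\neq\top$ in some $\CQ(q,q)$.

\begin{lem}\label{crisp}
If $\CQ$ is small and non-trivial, then $\two\Dist$ embeds into $\CQ\Dist$ without changing the underlying sets.
\end{lem}

\begin{proof}
Choose $q$ with $\bot\neq\top$ in $\CQ(q,q)$. Since $1_q\leq\top$, we have $\top\cp\top=\top$ and $\bot\lda\top=\top\rda\bot=\bot$. Hence composition, implications, joins, meets and, if $\CQ$ is Girard, complements restrict to the Boolean operations on $\{\bot,\top\}$. Give every element the type $q$, and read truth as $\top$ and falsity as $\bot$.
\end{proof}

\section{Laws of the calculus of contexts}\label{laws}

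Fix a countable directed graph. Its vertices are called \emph{sorts} and its edges \emph{variables}. \emph{Terms} are built from variables and identities $1_A$ by $\cp$, $\lda$, $\rda$ and $\neg$, respecting sorts. A \emph{law} is an inequality $s\leq t$ between parallel terms. A \emph{rule} consists of a finite set $H$ of laws, its hypotheses, and one further law, its conclusion. An \emph{interpretation} in a quantaloid sends sorts to objects and variables to arrows; the quantaloid must be Girard if $\neg$ occurs. A law or rule \emph{holds} in the quantaloid if it is true under all interpretations.

\subsection{Elimination of identities}

\emph{Formulas} are built from the \emph{literals} $p$ and $\ol p$, where $p$ is a variable, by $\cp$ and $\dagger$. Negation of formulas is defined by
$$\ol{\ol p}=p,\qquad \ol{s\cp t}=\ol t\dagger\ol s,\qquad \ol{s\dagger t}=\ol t\cp\ol s.$$
A formula is \emph{well-sorted} if its sorts match, $\ol p$ having the direction opposite to $p$. Well-sorted formulas can be evaluated in any Girard quantaloid, and $\ol t$ is evaluated as $\neg t$. A \emph{structure} is a non-empty set with a binary relation for each variable. Every formula defines a relation in every structure.

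For each sort $A$ adjoin a variable $q_A:A\to A$, and put $e_A=\ol{q_A}\dagger q_A$. Translate terms into well-sorted formulas by
\begin{gather*}
1_A^\circ=e_A,\qquad p^\circ=(e_A\cp p)\cp e_B\quad(p:A\to B),\qquad(\neg t)^\circ=\ol{t^\circ},\\
(s\cp t)^\circ=s^\circ\cp t^\circ,\qquad(t\lda s)^\circ=\ol{s^\circ}\dagger t^\circ,\qquad(t\rda s)^\circ=s^\circ\dagger\ol{t^\circ}.
\end{gather*}
This is a variant of a known device for removing the unit from the Lambek calculus \cite{KuzUnit}.

\begin{lem}\label{units}
\begin{enumerate}
\item[\rm(1)] If an interpretation in a Girard quantaloid is extended by $q_A\mapsto1$, then $t^\circ$ and $t$ have the same value.
\item[\rm(2)] For each structure $U$ there is an interpretation in $\two\Dist$, with all sorts carried by the set $U$, in which the value of every term $t$ is the relation $t^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from \eqref{res}, since $e_A$ has the value $1\lda1=1$. For (2), the relation $e_A=q_A\lda q_A$ is a preorder on $U$, and $p^\circ$ is a distributor $(U,e_A)\oto(U,e_B)$. Composites and complements of distributors are those of the underlying relations. By \eqref{res}, the same is true of implications.
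\end{proof}

\subsection{Words and degrees}

A \emph{word} is a finite sequence of formulas. The \emph{derivable} words are generated by
$$\frac{}{p,\ol p}\qquad\frac{\Gamma,\Delta}{\Delta,\Gamma}\qquad\frac{s,t,\Gamma}{s\cp t,\ \Gamma}\qquad\frac{s,\Gamma\qquad t,\Delta}{s\dagger t,\ \Delta,\ \Gamma}\,,$$
where $\Gamma$ and $\Delta$ may be empty and sorts are ignored. This is the cut-free calculus for cyclic multiplicative linear logic without constants \cite{Yetter}, with all formulas placed to the left of $\vdash$. The sequent $s\vdash t$ corresponds to the word $(s,\ol t)$.

A \emph{grading} assigns an integer $\deg p$ to each variable, with $\deg q_A=0$. Extend it by
$$\deg\ol p=1-\deg p,\qquad\deg(s\cp t)=\deg s+\deg t,\qquad\deg(s\dagger t)=\deg s+\deg t-1.$$
Then $\deg\ol t=1-\deg t$ for all formulas. The degree of a word is the sum of the degrees of its members, and the degree of a term $t$ is $\deg t^\circ$.

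Given an interpretation in a Girard quantaloid, call a non-empty word $(t_1,\dots,t_m)$ \emph{null} if the formula $t_1\cp\cdots\cp t_m$ is well-sorted, has equal source and target, and has value at most $d$. By \eqref{cyc}, nullity is invariant under rotation, and $(s,\ol t)$ is null if, and only if, $s\leq t$.

The next lemma shows that ignoring sorts is harmless; compare \cite{Pous}.

\begin{lem}\label{sound}
A derivable word has degree $1$. If its members are well-sorted, it is null under every interpretation.
\end{lem}

\begin{proof}
Use induction on derivations. Only nullity in the last rule needs comment. Let $s:A\to B$ and $t:B\to C$. Nullity of the premises says that $\Gamma$ is a path from $B$ to $A$ with value at most $\neg s$, and that $\Delta$ is a path from $C$ to $B$ with value at most $\neg t$. Here an empty path has an identity as its value. Hence $\Delta\cp\Gamma\leq\neg t\cp\neg s=\neg(s\dagger t)$, and \eqref{cyc} applies.
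\end{proof}

Elements $u_1,\dots,u_m$ of a structure \emph{realize} the word $(t_1,\dots,t_m)$ if $u_i\,t_i\,u_{i+1}$ for all $i$, with $u_{m+1}=u_1$. A realization of $(s,\ol t)$ is the same as a counterexample to $s\subseteq t$.

\begin{lem}\label{integers}
Make $\bbZ$ a structure by $u\,p\,v\iff v-u\geq\deg p$. Then $u\,t\,v\iff v-u\geq\deg t$ for every formula $t$, and every non-empty word of degree at most $0$ is realized in $\bbZ$.
\end{lem}

\begin{proof}
The first assertion is preserved by $\cp$ and by negation, and hence by $\dagger$. For the second, put $u_i=\deg t_1+\dots+\deg t_{i-1}$.
\end{proof}

\section{The transfer theorem for finite contexts}\label{finite}

\begin{thm}\label{main}
There is an absolute constant $c$ with the following property. Let $\CQ$ be a non-trivial small Girard quantaloid and $s\leq t$ a law with $n$ symbols. The following statements are equivalent:
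\begin{enumerate}
\item[\rm(i)] The law holds in every Girard quantaloid.
\item[\rm(ii)] The law is true in $\CQ\Dist$ whenever the sorts are finite $\CQ$-categories.
\item[\rm(iii)] The law is true in $\two\Dist$ whenever the sorts are posets with at most $n^{cn}$ elements.
\item[\rm(iv)] The word $(s^\circ,\ol{t^\circ})$ is derivable.
\end{enumerate}
\end{thm}

The substance of the theorem is the following proposition.

\begin{prop}\label{model}
A non-empty underivable word with $n$ occurrences of literals is realized in a structure with $(2n)^{O(n)}$ elements.
\end{prop}

Throughout this section all variables have degree $0$, and $\Gamma_0=(t_1,\dots,t_m)$ is a word as in the proposition. In Subsections \ref{core}--\ref{infinite} we assume $\deg\Gamma_0\geq1$.

\subsection{The finite core}\label{core}

A \emph{network} is a directed graph whose edges are triples $(x,t,y)$, with source $x$, target $y$ and a formula $t$ as label. Each walk has a word, and hence a degree. Walks may be empty, but \emph{closed walks} are always non-empty and are considered up to rotation. The \emph{polygon} of $\Gamma_0$ has distinct vertices $x_1,\dots,x_m$ and edges $(x_i,t_i,x_{i+1})$, with $x_{m+1}=x_1$.

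A closed walk of degree $1$ is called a \emph{tight cycle}. A network is \emph{consistent} if it is strongly connected, every closed walk has degree at least $1$, and no closed walk has a derivable word. In a consistent network a tight cycle passes through each vertex at most once, since otherwise it would split into two closed walks.

\begin{lem}\label{corelem}
The polygon of $\Gamma_0$ is contained in a consistent network $N$ with at most $n+(2n^2)^n$ vertices and with the following properties.
\begin{enumerate}
\item[\rm(a)] If an edge $(x,s\cp t,z)$ lies on a tight cycle, then $N$ has edges $(x,s,y)$ and $(y,t,z)$ for some $y$.
\item[\rm(b)] Suppose a tight cycle consists of an edge $(x,s\dagger t,z)$, a walk $\Delta$ from $z$ to $y$ and a walk $\Gamma$ from $y$ to $x$, and that $\deg s+\deg\Gamma=1$. Then $(x,s,y)$ or $(y,t,z)$ is an edge of $N$.
\end{enumerate}
\end{lem}

\begin{proof}
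A closed walk that goes $k$ times round the polygon has degree $k\deg\Gamma_0$. Derivable words have degree $1$ and $\Gamma_0$ is underivable, so the polygon is consistent. We repair violations of (a) and (b) one at a time. To each new tight cycle we assign an old one, its \emph{parent}.

To repair (a), add a new vertex $y$ with edges $(x,s,y)$ and $(y,t,z)$. In a new closed walk, replace each passage through $y$ by the edge $(x,s\cp t,z)$. This gives an old closed walk of the same degree, whose word is derivable if the new word is. So consistency is preserved. The parent of a new tight cycle is the cycle obtained by this replacement.

To repair (b), note that also $\deg t+\deg\Delta=1$. If $\Gamma'$ is any walk from $y$ to $x$, the closed walk $(s\dagger t,\Delta,\Gamma')$ has degree $\deg s+\deg\Gamma'$. Therefore
\begin{equation}\label{atleast}
\deg s+\deg\Gamma'\geq1.
\end{equation}
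Likewise $\deg t+\deg\Delta'\geq1$ for every walk $\Delta'$ from $z$ to $y$. There cannot be such walks with both $(s,\Gamma')$ and $(t,\Delta')$ derivable, for then the closed walk $(s\dagger t,\Delta',\Gamma')$ would be derivable.

Suppose that no $(s,\Gamma')$ is derivable, and add the edge $(x,s,y)$. (In the other case add $(y,t,z)$ and argue symmetrically.) By \eqref{atleast}, a closed walk using the new edge $k\geq1$ times has degree at least $k$. A new tight cycle therefore uses it once. Its word has the form $(s,\Gamma')$ and is not derivable, so consistency is preserved. Its parent is the tight cycle $(s\dagger t,\Delta,\Gamma')$.

It remains to bound the process. A child has fewer connectives than its parent, and no more literals. So every tight cycle descends from the polygon in fewer than $n$ generations, and has at most $n$ edges. In case (a) a child is determined by one edge of its parent, because each edge is repaired at most once. In case (b) it is determined by an edge, a place at which to split the rest of the parent, and a choice of side. A parent thus has at most $2n^2$ children, and at most $(2n^2)^n$ tight cycles ever appear. Each repair creates a new tight cycle and at most one vertex. Hence the process stops within the stated bound.
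\end{proof}

\subsection{Padding}

Let $V$ be the vertex set of $N$. We now add \emph{blank} edges, which carry an integer degree but no formula. In a strongly connected graph whose closed walks have non-negative degree, let $D(x,y)$ be the least degree of a walk from $x$ to $y$. Then $D(x,x)=0$ and $D(x,z)\leq D(x,y)+D(y,z)$.

\begin{lem}\label{padding}
By adding blank edges and a set $A$ of $|V|^2$ new vertices, one can extend $N$ to a strongly connected graph in which:
\begin{enumerate}
\item[\rm(P1)] every closed walk containing a blank edge has degree at least $2$;
\item[\rm(P2)] $D(x,y)+D(y,x)\leq2$ for all $x,y$;
\item[\rm(P3)] for all $x,z\in V$ there is $a\in A$ with $D(z,a)+D(a,x)\geq D(z,x)+2$.
\end{enumerate}
\end{lem}

\begin{proof}
If $D(x,y)+D(y,x)\geq3$, add a blank edge from $x$ to $y$ of degree $2-D(y,x)$. A closed walk using it $k$ times has degree at least $2k$, so (P1) is preserved, and the pair $x,y$ now satisfies (P2). Since $D$ never increases, finitely many such steps give (P2) on $V$.

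No later extension satisfying (P1) can change $D$ on $V$. Indeed, a shorter walk from $x$ to $y$ would contain a blank edge. Together with an old shortest walk from $y$ to $x$, it would form a closed walk of degree at most $1$.

Next, for each $(x,z)\in V^2$ in turn, add a vertex $a$ with blank edges $x\to a$ of degree $0$ and $a\to z$ of degree $2-D(z,x)$. A closed walk through $a$ is made of pieces $x\to a\to z\to\cdots\to x$, each of degree at least $2$. So (P1) is preserved. Finally, enforce (P2) for all pairs as before.

In the resulting graph apply (P1) to shortest closed walks through the two edges just described. This gives $D(a,x)\geq2$ and $D(z,a)\geq D(z,x)$, and (P3) follows.
\end{proof}

From now on $D$ refers to this graph. By (P1), all its tight cycles lie in $N$. Only blank edges meet a vertex $a\in A$, so $D(a,y)+D(y,a)=2$ for all $y\neq a$.

\subsection{An infinite model}\label{infinite}

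Let $U=V\cup(A\times\bbZ)$, and identify $x\in V$ with $(x,0)$. Define
$$\delta\big((x,k),(y,l)\big)=D(x,y)+l-k.$$
Write $u\sim v$ if $u,v\in\{a\}\times\bbZ$ for some $a\in A$. The function $\delta$ satisfies the triangle inequality, and $\delta(u,v)+\delta(v,u)\leq2$. For $u\notin V$ this sum is $0$ if $u\sim v$, and $2$ otherwise.

The \emph{excess} of a triple $(u,t,v)$, where $t$ is any formula, is
$$e(u,t,v)=\deg t+\delta(v,u).$$
The triple is \emph{accepted} if one of the following holds:
\begin{enumerate}
\item[(A1)] its excess is at least $2$;
\item[(A2)] its excess is $1$ and it is an edge of $N$;
\item[(A3)] its excess is $0$ and $u\sim v$.
\end{enumerate}
Every edge of $N$ has excess at least $1$, and is therefore accepted. An edge of excess $1$ lies on a tight cycle. Make $U$ a structure by letting $u\,p\,v$ hold exactly when $(u,p,v)$ is accepted.

\begin{lem}\label{truth}
If $(u,r,w)$ is accepted, then $u\,r\,w$ holds in $U$. In particular, $x_1,\dots,x_m$ realize $\Gamma_0$.
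\end{lem}

\begin{proof}
We use induction on $r$. For variables there is nothing to prove.

\textbf{Negative literals.} Suppose $(u,\ol p,w)$ and $(w,p,u)$ are both accepted. Their excesses add up to $1+\delta(u,w)+\delta(w,u)$. If $u\sim w$, this sum is $1$ while both excesses lie in $\{0,2,3,\dots\}$, which is impossible. Otherwise both excesses are positive and their sum is at most $3$. So one of the triples is an edge $(x,\ell,y)$ of excess $1$. Then
$$\delta(x,y)+\delta(y,x)\leq\deg\ell+\delta(y,x)=1.$$
Hence the other triple has excess $1$ too, and is also an edge of $N$. The two edges form a closed walk with word $(p,\ol p)$, contrary to consistency.

For the remaining cases put $e=e(u,r,w)$ and, for $v\in U$,
$$g(v)=\delta(w,v)+\delta(v,u)-\delta(w,u)\geq0.$$

\textbf{The case $r=s\cp t$.} We seek $v$ such that $(u,s,v)$ and $(v,t,w)$ are accepted. For any $v$ their excesses add up to $e+g(v)$.

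If $u\notin V$, choose $v\sim u$ with $e(u,s,v)=0$. This triple is accepted by (A3). Moreover $g(v)=0$, so $(v,t,w)$ has excess $e$. It is accepted by the same clause, (A1) or (A3), as $(u,r,w)$. The case $w\notin V$ is symmetric.

If $u,w\in V$ and $e\geq2$, take $a$ from (P3) with $x=u$ and $z=w$. Choose $v\in\{a\}\times\bbZ$ with $e(u,s,v)=2$. Since $g(v)\geq2$, we get $e(v,t,w)\geq e\geq2$.

If $u,w\in V$ and $e=1$, then $(u,r,w)$ lies on a tight cycle, and Lemma \ref{corelem}(a) applies.

\textbf{The case $r=s\dagger t$.} Given $v$, we must show that $(u,s,v)$ or $(v,t,w)$ is accepted. Their excesses add up to $e+1+g(v)$. By (A1) we may assume that both are at most $1$, so that $e+g(v)\leq1$.

If $e=0$, then $u\sim w$, and so $g(v)=\delta(u,v)+\delta(v,u)$. As $g(v)\leq1$, we have $v\sim u$ and $g(v)=0$. The two excesses are then $0$ and $1$ in some order, and (A3) applies.

If $e=1$, then $g(v)=0$, both excesses equal $1$, and $(u,r,w)$ is an edge of $N$. Write $v=(y,l)$. Follow this edge by shortest walks from $w$ to $y$ and from $y$ to $u$. The result is a closed walk of degree $e+g(v)=1$, so it lies in $N$. Thus $v=y\in V$. Since $\deg s+D(y,u)=1$, Lemma \ref{corelem}(b) shows that one of the two triples is an edge of $N$.
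\end{proof}

\subsection{Truncation}

The last step is an argument of Ehrenfeucht--Fra\"iss\'e type.

\begin{lem}\label{trunc}
Let $U$ be a structure, $\lambda:U\to\bbZ$ a surjection and $b$ a positive integer. Suppose that, for every variable $p$, the relation $u\,p\,v$ holds if $\lambda u-\lambda v\geq b$ and fails if $\lambda u-\lambda v\leq-b$. Let $U_M$ be the substructure on which $|\lambda|\leq M$. If $t$ has $k$ occurrences of literals and $|\lambda u|,|\lambda w|\leq M-bk^2$, then $u\,t\,w$ has the same truth value in $U_M$ and in $U$.
\end{lem}

\begin{proof}
Along with the lemma we prove, by induction on $k$, the following statement for $U$ and for each $U_M$:
\begin{equation}\label{far}
u\,t\,w\text{ holds if }\lambda u-\lambda w\geq bk,\quad\text{and fails if }\lambda u-\lambda w\leq-bk.
\end{equation}
Both assertions are true for variables and are preserved by negation. It therefore suffices to treat $t=r_1\cp r_2$, where $r_i$ has $k_i$ literals.

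If $\lambda u-\lambda w\geq bk$, take $v$ with $\lambda v=\lambda u-bk_1$. This value lies between $\lambda w$ and $\lambda u$, so $v$ belongs to the structure under consideration, and $u\,r_1\,v\,r_2\,w$. Conversely, by induction any $v$ with $u\,r_1\,v\,r_2\,w$ satisfies
$$\lambda w-bk_2<\lambda v<\lambda u+bk_1.$$
No such $v$ exists if $\lambda u-\lambda w\leq-bk$. This proves \eqref{far}.

Under the hypotheses of the lemma, the same inequalities show that a witness $v$ in either structure has $|\lambda v|\leq M-bk^2+bk\leq M-b(k-1)^2$. So the induction hypothesis applies to $u\,r_1\,v$ and $v\,r_2\,w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
Every subword of $\Gamma_0$ has degree between $-n$ and $n$. Put $M=3n^2+n$.

If $\deg\Gamma_0\leq0$, then Lemma \ref{integers} realizes $\Gamma_0$ by integers of absolute value at most $n$. Apply Lemma \ref{trunc} with $\lambda u=-u$ and $b=1$.

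If $\deg\Gamma_0\geq1$, take the structure $U$ of Lemma \ref{truth} and put $\lambda u=\delta(x_1,u)$. This map is onto, and each of its fibres has at most $|V|+|V|^2$ elements. The triangle inequality and (P2) give
$$\lambda u-\lambda v\leq\delta(v,u)\leq\lambda u-\lambda v+2.$$
Since $e(u,p,v)=\delta(v,u)$, Lemma \ref{trunc} applies with $b=3$. The two arcs of the polygon between $x_1$ and $x_i$ show that $|\lambda x_i|\leq n$. Hence $x_1,\dots,x_m$ realize $\Gamma_0$ in $U_M$, which has at most $(2M+1)(|V|+|V|^2)=(2n)^{O(n)}$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(ii): $\CQ\Dist$ is a Girard quantaloid.

(ii)$\Rightarrow$(iii): Lemma \ref{crisp}.

(iii)$\Rightarrow$(iv): The word $(s^\circ,\ol{t^\circ})$ has at most $5n$ literals. If it is underivable, Proposition \ref{model} gives a structure of size $n^{O(n)}$ in which $s^\circ\not\subseteq t^\circ$. By Lemma \ref{units}(2), (iii) fails.

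(iv)$\Rightarrow$(i): Lemmas \ref{sound} and \ref{units}(1).
\end{proof}

Theorem \ref{intro} follows by applying Lemma \ref{sound} and Proposition \ref{model} directly to $(s,\ol t)$, after moving the negations in $s$ and $t$ to the variables.

\begin{cor}\label{NP}
It is NP-complete to decide whether a law holds for all finite crisp contexts. The size bound in Theorem \ref{main} cannot be made polynomial unless $\mathrm{NP}=\mathrm{coNP}$.
\end{cor}

\begin{proof}
Pentus \cite{Pentus} proved that derivability in cyclic multiplicative linear logic is NP-complete, already without constants. Theorem \ref{main} reduces our problem to that one. Conversely, by Lemma \ref{sound} and Proposition \ref{model}, a one-sorted word $(t_1,\dots,t_m)$ is derivable if, and only if, $t_1\cp\cdots\cp t_m\leq\neg1$ holds for all finite crisp contexts. Counterexamples of polynomial size would put the problem in coNP.
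\end{proof}

\section{Rules and embeddings}\label{hyp}

\subsection{Balanced hypotheses}

A set $H$ of laws is \emph{balanced} if, for some grading, the two sides of each law in $H$ have equal degree. Laws without $\neg$ are balanced by the zero grading. So are equations such as $\phi^*\lambda=\neg(\neg\phi\lda\lambda)$, in which complements occur in pairs.

\begin{thm}\label{balanced}
A rule with balanced hypotheses holds in every Girard quantaloid if, and only if, it holds in $\two\Dist$.
\end{thm}

\begin{proof}
Only sufficiency needs proof. Take an interpretation in a Girard quantaloid that satisfies $H$ but not the conclusion $s_0\leq t_0$, and fix a grading that balances $H$. By Lemma \ref{units}, it suffices to find a structure that satisfies the translations of the laws in $H$ and realizes $\Gamma_0=(s_0^\circ,\ol{t_0^\circ})$. If $\deg\Gamma_0\leq0$, Lemma \ref{integers} provides one. Assume $\deg\Gamma_0\geq1$.

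All formulas in this proof are well-sorted. Call a word \emph{forbidden} if it is null and has degree $1$. The words $(t,\ol t)$ are forbidden, and $(s,t,\Gamma)$ is forbidden exactly when $(s\cp t,\Gamma)$ is. By \eqref{cyc},
\begin{equation}\label{cut}
\text{if }(\Gamma,\ol t)\text{ and }(t,\Delta)\text{ are forbidden, then so is }(\Gamma,\Delta).
\end{equation}
The last word is non-empty because its degree is $1$.

Call a network \emph{admissible} if it is strongly connected and each closed walk has non-negative degree and a word that is not forbidden. The polygon of $\Gamma_0$ is admissible. Splitting an edge $(x,s\cp t,z)$ through a new vertex, as in Lemma \ref{corelem}(a), preserves admissibility.

We claim that, for any vertices $x,y$ and any formula $t$, one of $(x,t,y)$ and $(y,\ol t,x)$ can be added to an admissible network. Say that $(x,t,y)$ is \emph{forced} if some walk $\Gamma$ from $x$ to $y$ makes $(\Gamma,\ol t)$ forbidden. In that case $\deg\Gamma=\deg t$. Replacing the new edge by $\Gamma$ wherever it occurs preserves degrees and, by \eqref{cut}, turns forbidden words into forbidden words. So a forced edge can be added.

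Suppose neither edge is forced. The integers $\deg t+D(y,x)$ and $\deg\ol t+D(x,y)$ have sum at least $1$, so by symmetry we may assume that the first is at least $1$. Add $(x,t,y)$. A closed walk using this edge $k\geq1$ times has degree at least $k$. A forbidden one would thus use it once, and its remaining part would force $(y,\ol t,x)$. This proves the claim.

There are countably many formulas, so we can schedule these extensions and take their union. We obtain an admissible network in which every edge labelled $s\cp t$ is split, and in which exactly one of $(x,t,y)$ and $(y,\ol t,x)$ is an edge for all $x,y,t$. Let $x\,p\,y$ mean that $(x,p,y)$ is an edge.

By induction, $x\,t\,y$ holds if, and only if, $(x,t,y)$ is an edge. This property is preserved by negation. An edge $(x,s\cp t,z)$ is split. Conversely, edges $(x,s,y)$ and $(y,t,z)$ exclude $(z,\ol{s\cp t},x)$, because $(s,t,\ol{s\cp t})$ is forbidden.

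The polygon therefore realizes $\Gamma_0$. For $s\leq t$ in $H$, the word $(s^\circ,\ol{t^\circ})$ is forbidden and hence is not realized. That is, $s^\circ\subseteq t^\circ$.
\end{proof}

\subsection{Three truth values}

The next proposition is essentially due to Andr\'eka and Mikul\'as \cite{AM}. We give the argument because we need several sorts, identities and the final assertion.

\begin{prop}\label{AM}
Every small quantaloid $\CQ$ has an embedding $T$ into $\two\Dist$, in the sense that disregards complements, which sends all objects to non-empty sets. If $\CQ$ is Girard and $1_q\not\leq d_q$ for all $q$, then $T$ can be chosen with every $T_{d_q}$ irreflexive.
\end{prop}

\begin{proof}
Consider graphs whose vertices are typed by objects of $\CQ$ and whose edges are labelled by arrows of the matching types. For an arrow $u$, write $x\,T_u\,y$ if some walk from $x$ to $y$, possibly empty, has composite at most $u$. Start with one isolated edge, with distinct ends, for each arrow. In each of countably many rounds add, simultaneously and for all old vertices:
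\begin{enumerate}
\item[(a)] a new vertex $y$ with edges $(x,u,y)$ and $(y,v,z)$, whenever $x\,T_{u\cp v}\,z$;
\item[(b)] a new vertex $x$ with an edge $(x,u,y)$, for each $y$ and each $u$ with codomain $|y|$;
\item[(c)] a new vertex $z$ with an edge $(y,v,z)$, for each $y$ and each $v$ with domain $|y|$.
\end{enumerate}
A round does not change $T$ on old vertices. Indeed, a passage through a vertex of kind (a) can be replaced by an old walk whose composite is no larger, and vertices of kinds (b) and (c) cannot be passed through.

In the union, $T_u\cp T_v=T_{u\cp v}$ by (a). So $T_{1_q}$ preorders the vertices of type $q$, and each $T_u$ is a distributor. The initial edges show that $T_u\subseteq T_v$ if, and only if, $u\leq v$.

Clearly $T_{w\lda u}\subseteq T_w\lda T_u$. Let $(y,z)$ belong to the right-hand side. Take the vertex $x$ added by (b) for $y$ and $u$, in a round in which $y$ and $z$ are old. Then $x\,T_w\,z$, and this is already true at the end of that round. At that stage every walk from $x$ to $z$ begins with $(x,u,y)$. So $u\cp c\leq w$ for the composite $c$ of some walk from $y$ to $z$, which means $y\,T_{w\lda u}\,z$. The other implication is handled by (c).

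For the last assertion, an empty walk never has composite at most $d$. The initial graph has no closed walks, and vertices of kinds (b) and (c) lie on none when they are added. By \eqref{cyc}, a closed walk at a new vertex of kind (a) with composite at most $d$ rotates to one at an old vertex. So irreflexivity is preserved in each round.
\end{proof}

\begin{cor}\label{lambek}
A rule without $\neg$ holds in every quantaloid if, and only if, it holds in $\two\Dist$. A law without $\neg$ holds in every quantaloid if, and only if, it holds for all finite crisp contexts.
\end{cor}

\begin{proof}
A counterexample to a rule lies in a small full subquantaloid, to which Proposition \ref{AM} applies. A law that holds for finite crisp contexts holds in all of $\two\Dist$ by Theorem \ref{main}.
\end{proof}

The proof of the following theorem pairs $T_u$ with $T_{\neg u}$, in the manner of the Chu construction.

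\begin{thm}\label{three}
A small Girard quantaloid $\CQ$ embeds into the full subquantaloid of $\Luk\Dist$ on the non-empty $\Luk$-categories if, and only if, $1_q\not\leq d_q$ for all $q$.
\end{thm}

\begin{proof}
\textbf{Necessity.} For an object $x$ of an $\Luk$-category $\mathbb X$ one has $\mathbb X(x,x)=1$ and $(\neg\mathbb X)(x,x)=0$.

\textbf{Sufficiency.} Take $T$ from Proposition \ref{AM}, and define
$$W_u(x,y)=\begin{cases}1&\text{if }x\,T_u\,y,\\0&\text{if }y\,T_{\neg u}\,x,\\\frac12&\text{otherwise.}\end{cases}$$
The first two cases exclude each other, since $u\cp\neg u\leq d$ and $T_d$ is irreflexive. Clearly $W_{\neg u}=\neg W_u$, and $W_u\leq W_v$ if, and only if, $u\leq v$.

The entry $(W_u\cp W_v)(x,z)$ equals $1$ exactly when $x\,T_{u\cp v}\,z$. It equals $0$ exactly when
$$\forall y:\ x\,T_u\,y\Rightarrow z\,T_{\neg v}\,y\qquad\text{and}\qquad\forall y:\ y\,T_v\,z\Rightarrow y\,T_{\neg u}\,x.$$
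As $T$ preserves implications, these conditions say that $(z,x)$ lies in $T_{u\rda\neg v}$ and in $T_{\neg u\lda v}$. By \eqref{res}, both arrows equal $\neg(u\cp v)$. Hence $W_u\cp W_v=W_{u\cp v}$.

The matrix $W_{1_q}$ is idempotent and has $1$ on its diagonal, so it is an $\Luk$-category, and each $W_u$ is a distributor. Thus $W$ is a functor preserving complements. By \eqref{res} it preserves implications.
\end{proof}

Consequently, any rule that holds for three-valued contexts holds in every Girard quantaloid satisfying the condition of the theorem. These include $\CQ\Dist$, restricted to non-empty categories, for every non-trivial integral Girard quantale $\CQ$.

\subsection{Limits of the transfer}

\begin{exmp}\label{sharp}
Let $\phi$ be a variable with equal source and target. The statements
$$1\leq\phi\vee\neg\phi,\qquad\phi\wedge\neg\phi\leq\neg1,\qquad\top\cp\phi\cp\top\leq\top\cp\phi\cp\top\cp\phi\cp\top$$
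hold in $\two\Dist$, and $\phi\leq\phi\cp\phi^{\rm op}\cp\phi$ holds for relations on sets. The unbalanced rule
$$\phi\cp\phi\leq\neg1\ \Longrightarrow\ \phi\leq\neg1$$
also holds in $\two\Dist$, where $\phi\leq\neg1$ says that $\phi$ is irreflexive. All five statements fail in $\Luk$ for $\phi=\frac12$. In particular, $\Luk$ cannot be replaced by $\two$ in Theorem \ref{three}.
\end{exmp}

\begin{exmp}\label{nofinite}
Consider the rule
$$h\cp h=z,\quad z\cp h=z,\quad z\lda h=h\quad\Longrightarrow\quad h\leq z.$$
It fails in $\Luk$ for $h=\frac12$ and $z=0$, and hence fails in $\two\Dist$ by Proposition \ref{AM}. However, it holds for relations on any finite set.

To see this, call $y$ \emph{bad} if $(y,y)\notin z$. For bad $y$ we have $(y,y)\notin h=z\lda h$, so there is $x$ with $(x,y)\in h\setminus z$. This $x$ is bad, since $z\cp h=z$. If a bad point exists, then by finiteness some bad point lies on an $h$-cycle. That is impossible, because $h^k=z$ for all $k\geq2$. So $z$ is reflexive, and $h\subseteq z\cp h=z$.

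Thus the residuated semigroup $\Luk$ is representable by relations, but not on a finite set. With implications computed on the whole base set, this answers \cite[Problem 19.17]{HH} in the negative. The positive answer in \cite{Rog} computes implications inside a quantale of relations, where they need not be the set-theoretic ones. A related obstruction for quasi relation algebras is given in \cite[Theorem 5.12]{CR}.
\end{exmp}

\section{Isbell adjunctions and Kan adjunctions}\label{concept}

Presheaves and copresheaves on a $\CQ$-category are distributors to and from a one-object discrete category $\{q\}$. On them a context $\phi$ induces the Isbell and Kan adjunctions \cite{LS,SZ}
$$\phi_\uparrow\mu=\phi\lda\mu,\qquad\phi^\downarrow\lambda=\lambda\rda\phi,\qquad\phi^*\lambda=\phi\cp\lambda,\qquad\phi_*\mu=\mu\lda\phi.$$
The concept lattices of FCA and RST are $\mathsf M\phi=\mathsf{Fix}(\phi^\downarrow\phi_\uparrow)$ and $\mathsf K\phi=\mathsf{Fix}(\phi_*\phi^*)$. By an \emph{operator expression} we mean a formal composite of $\neg$ and of these four operators, in which the contexts may be arbitrary terms.

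\begin{cor}\label{operators}
Let $\Phi$ and $\Psi$ be parallel operator expressions defined on presheaves. If $\Phi\mu\leq\Psi\mu$ for all finite crisp contexts and all down-sets $\mu$, then the same inequality of distributors holds for all contexts and presheaves over every small Girard quantaloid. If $\neg$ does not occur, it holds over every small quantaloid.
\end{cor}

\begin{proof}
Adjoin a new sort $C$ and a variable $\mu$ with target $C$, so that $\Phi\mu\leq\Psi\mu$ becomes a law. Each of the five operators acts separately on the columns, or rows, indexed by the elements of $C$. The hypothesis therefore says that this law holds for all finite crisp contexts. Apply Theorem \ref{main} or Corollary \ref{lambek}, and interpret $C$ as $\{q\}$.
\end{proof}

For closure operators, $\mathsf{Fix}(\Phi)\subseteq\mathsf{Fix}(\Psi)$ is equivalent to $\Psi\leq\Phi$. Hence every general inclusion between concept lattices $\mathsf M\phi$ or $\mathsf K\psi$ of contexts given by terms is decided by finite crisp examples, for all non-trivial Girard quantaloids at once. The identity $\mathsf K\phi=\mathsf M(\neg\phi)$ of \cite[Subsection 6.2]{LS}, for instance, is a formal consequence of its classical case.

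Functors enter through Section \ref{hyp}. The graph and cograph of $F:\mathbb A\to\mathbb X$ satisfy $1\leq F_\natural\cp F^\natural$ and $F^\natural\cp F_\natural\leq1$. By \cite[Sections 2 and 4]{LS}, the equations
$$F_\natural\cp F^\natural=1,\qquad F_\natural\lda F_\natural=1,\qquad F_\natural=G^\natural,\qquad L_\natural=F_\natural\lda K_\natural$$
express, respectively, that $F$ is fully faithful, that $F$ is dense, that $F\dashv G$, and that $L$ is the left Kan extension of $F$ along $K$. All of these conditions are balanced by the zero grading. So Theorem \ref{balanced} applies to every rule that has them as hypotheses.

\section{Concluding remarks}

The following table lists the contexts on which a statement has to be tested.
\begin{center}
\begin{tabular}{lll}
\hline
Statement & To hold in & Test on\\
\hline
law without $\neg$ & all quantaloids & finite crisp contexts\\
law & all Girard quantaloids & finite crisp contexts\\
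rule without $\neg$ & all quantaloids & crisp contexts\\
balanced rule & all Girard quantaloids & crisp contexts\\
rule & all Girard quantaloids with $1\not\leq d$ & three-valued contexts\\
\hline
\end{tabular}
\end{center}
Our embeddings are not claimed to preserve presheaf categories or completeness. Statements that assert the existence of colimits, or that involve essential surjectivity, are therefore not covered as they stand. It would be useful to know how far the transfer extends in that direction. We also do not know whether the bound $n^{O(n)}$ in Theorem \ref{main} can be lowered to $2^{O(n)}$.

\begin{thebibliography}{99}
\bibitem{AM} H. Andr\'eka, Sz. Mikul\'as, Lambek calculus and its relational semantics: completeness and incompleteness, J. Logic Lang. Inform. 3 (1994) 1--37.
\bibitem{vB} J. van Benthem, Language in Action, North-Holland, 1991.
\bibitem{CR} A. Craig, C. Robinson, Representable distributive quasi relation algebras, arXiv:2310.11719.
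\bibitem{GW} B. Ganter, R. Wille, Formal Concept Analysis: Mathematical Foundations, Springer, 1999.
\bibitem{HH} R. Hirsch, I. Hodkinson, Relation Algebras by Games, North-Holland, 2002.
\bibitem{JS} P. Jipsen, J. \v Semrl, Representable and diagonally representable weakening relation algebras, arXiv:2301.02213.
\bibitem{KuzUnit} S. Kuznetsov, Lambek grammars with the unit, in: Formal Grammar, Lecture Notes in Comput. Sci. 7395, Springer, 2012.
\bibitem{Kuz} S. Kuznetsov, Relational models for the Lambek calculus with intersection and constants, Log. Methods Comput. Sci. 19(4) (2023) 32:1--32:27.
\bibitem{LS} H. Lai, L. Shen, Fixed points of adjoint functors enriched in a quantaloid, Fuzzy Sets Syst. 321 (2017) 1--28.
\bibitem{Lambek} J. Lambek, From categorial grammar to bilinear logic, in: K. Do\v sen, P. Schroeder-Heister (Eds.), Substructural Logics, Oxford University Press, 1993.
\bibitem{Monk} J.D. Monk, On representable relation algebras, Michigan Math. J. 11 (1964) 207--210.
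\bibitem{Nak} Y. Nakamura, On the finite variable-occurrence fragment of the calculus of relations with bounded dot-dagger alternation, MFCS 2023, arXiv:2307.05046.
\bibitem{Pentus} M. Pentus, Lambek calculus is NP-complete, Theoret. Comput. Sci. 357 (2006) 186--201.
\bibitem{Pous} D. Pous, Untyping typed algebras and colouring cyclic linear logic, Log. Methods Comput. Sci. 8(2) (2012).
\bibitem{Rog} D. Rogozin, The finite representation property for some reducts of relation algebras, arXiv:2007.13079.
\bibitem{Ros} K.I. Rosenthal, Girard quantaloids, Math. Structures Comput. Sci. 2 (1992) 93--108.
\bibitem{SZ} L. Shen, D. Zhang, Categories enriched over a quantaloid: Isbell adjunctions and Kan adjunctions, Theory Appl. Categ. 28 (2013) 577--615.
\bibitem{Stubbe} I. Stubbe, Categorical structures enriched in a quantaloid: categories, distributors and functors, Theory Appl. Categ. 14 (2005) 1--45.
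\bibitem{TG} A. Tarski, S. Givant, A Formalization of Set Theory without Variables, American Mathematical Society, 1987.
\bibitem{Yetter} D.N. Yetter, Quantales and (noncommutative) linear logic, J. Symbolic Logic 55 (1990) 41--64.
\end{thebibliography}

\end{document}
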